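\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\th}{\theta}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title[Interpolation and duality at the endpoint]
{Interpolation and duality in model spaces:\\ the Hardy--Sobolev scale and its endpoint}
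\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model space, interpolating Blaschke product, Hardy--Sobolev space, one-component inner function, BMO, duality}
\subjclass[2020]{30H10, 30H35, 30J05, 30E05}

\begin{document}
\begin{abstract}
Let $B$ be an interpolating Blaschke product with zero set $\cZ$. We describe the traces on $\cZ$ of the functions in $K^1_B\cap H^p_s$, for every Hardy--Sobolev space $H^p_s$, $s\ge0$, that is contained in $H^1$. This extends a theorem of Dyakonov, who treated $1<p<\infty$, and it includes the model space $K^1_B$ itself. We also prove that his conjectured description of $K^1_B|_\cZ$ is correct if and only if $B$ is one-component. The latter result is a special case of a duality theorem for an arbitrary inner function $\th$: the dual of $K^1_\th$ is the sum of $K^2_\th\cap{\rm BMO}$ and its conjugate precisely when $\th$ is one-component.
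\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized Lebesgue measure on $\T$. The spaces $L^p=L^p(\T,m)$, $H^p$ and ${\rm BMO}$ have their usual meaning \cite{G}. Given a nonconstant inner function $\th$ and a function $h$ on $\T$, put $\wt h:=\ov z\ov h\th$. The {\it model spaces} of $\th$ are
$$K^p_\th:=H^p\cap\wt{H^p}\quad(1\le p\le\infty),\qquad K_{*\th}:=K^2_\th\cap{\rm BMO}.$$
With $k_a(z):=(1-\ov az)^{-1}$, we define, for $h\in L^1$ and $a\in\D$,
$$P_+h(a):=\int_\T h\,\ov{k_a}\,dm,\qquad P_\th h:=P_+h-\th P_+(\ov\th h).$$
On $L^2$, these are the orthogonal projections onto $H^2$ and $K^2_\th$. Following Cohn \cite{C}, one calls $\th$ {\it one-component} if the set $\Omega(\th,\eps):=\{z\in\D:|\th(z)|<\eps\}$ is connected for some $\eps\in(0,1)$.

Throughout, $B$ is an {\it interpolating Blaschke product} with zeros $\cZ=\{z_j\}$. Thus, writing $y_j:=1-|z_j|$, we have $\inf_jy_j|B'(z_j)|>0$. The space $\ell^p_\gamma$ consists of the sequences $\cW=\{w_j\}$ with $\sum_j|w_j|^py_j^\gamma<\infty$, and $X|_\cZ$ is the set of sequences $\{f(z_j)\}$ with $f\in X$. Every $\cW\in\ell^1_1$ has a {\it conjugate sequence} $\wt\cW=\{\wt w_k\}$, given by
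$$\wt w_k:=\sum_j\frac{w_j}{B'(z_j)(1-z_j\ov z_k)}.$$

Dyakonov \cite[Theorem 1.1]{D22}, relying in part on \cite{D94}, showed that the smoothness of a function in $K^2_B$ can be read off from the conjugate of its trace. He dealt with ${\rm BMO}$, with the Lipschitz--Zygmund and Gevrey classes, and with the Sobolev spaces $\mathcal L^p_s=\{f\in L^p:f^{(s)}\in L^p\}$. We are concerned with the last of these cases.

\begin{tha} Let $1<p<\infty$, $s>0$ and $\cW\in\ell^2_1$. Then $\cW\in(K^2_B\cap\mathcal L^p_s)|_\cZ$ if and only if $\wt\cW\in\ell^p_{1-sp}$.
\end{tha}

For $s=0$ and $1<p<\infty$, one has $K^p_B|_\cZ=\ell^p_1$ by the Shapiro--Shields theorem \cite{SS}. The space $K^\infty_B|_\cZ$ was shown in \cite{D18a} to be $\{\cW\in\ell^\infty:\wt\cW\in\ell^\infty\}$. The description of $K^1_B|_\cZ$ was posed as a problem in \cite{D18b}, together with the conjecture that
\begin{equation}\label{conj}
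K^1_B|_\cZ=\{\cW\in\ell^1_1:\,\wt\cW\in\ell^1_1\}.
\end{equation}
The conjecture is recorded as open in \cite{D22}.

We shall work with all $p>0$. For $s\ge0$, let $R^s$ be the coefficient multiplier that takes $z^l$ to $\frac{\Gamma(l+1+s)}{l!\,\Gamma(1+s)}z^l$, so that $R^sk_a=k_a^{1+s}$. The {\it Hardy--Sobolev space} $H^p_s$ is the set of holomorphic $f$ with $R^sf\in H^p$. Thus $H^p_0=H^p$, and $H^p_s=H^p\cap\mathcal L^p_s$ when $1<p<\infty$. By the Hardy--Littlewood theorem on fractional integration, $H^p_s\subset H^1$ whenever
\begin{equation}\label{range}
0<p<\infty,\qquad s\ge0,\qquad p(s+1)\ge1.
\end{equation}
If $p(s+1)<1$, the inclusion fails, as $(1-z)^{-1}$ shows. So \eqref{range} is the full range in which $H^p_s$ is a smoothness class inside $H^1$.

On the critical line $p(s+1)=1$, cancellation enters the picture. For $\tau\in\T$, let $\cD_\tau$ be the family of half-open dyadic arcs (including $\T$), rotated by $\tau$. For an arc $I$, put $Q(I):=\{\rho\ze:\ze\in I,\ 1-m(I)\le\rho<1\}$. With a sequence $c=\{c_j\}\in\ell^1$ we associate the maximal function
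$$\cM^p_\tau c(\ze):=\sup_{I\in\cD_\tau,\ I\ni\ze}\ \frac1{m(I)^{1/p}}\,\Big|\sum_{z_j\in Q(I)}c_j\Big|,\qquad\ze\in\T.$$

\begin{thm}\label{thm:trace} Assume \eqref{range}, let $\cW\in\ell^1_1$, and put $c_j:=\wt w_j/\ov{B'(z_j)}$. Then $\cW\in(K^1_B\cap H^p_s)|_\cZ$ if and only if
\par{\rm (a)} $\wt\cW\in\ell^p_{1-sp}$, when $p(s+1)>1$;
\par{\rm (b)} $\wt\cW\in\ell^p_{1-sp}$ and $\cM^p_\tau c\in L^p$ for some $\tau\in\T$, when $p(s+1)=1$.
\par\noindent In {\rm (b)}, ``some'' may be replaced by ``almost every''.
\end{thm}

Theorem A is contained in the case $p>1$ of (a). At the point $p=1$, $s=0$, the conjugate sequence can be eliminated, and we obtain a solution to the problem from \cite{D18b}.

\begin{cor}\label{cor:k1} A sequence $\cW$ lies in $K^1_B|_\cZ$ if and only if $\cW\in\ell^1_1$ and $\cM^1_\tau\{w_j/B'(z_j)\}\in L^1$ for some (equivalently, almost every) $\tau\in\T$.
\end{cor}

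When $p<1$ and $B$ is infinite, the maximal condition in (b) can never be dropped; see the remarks at the end of Section 3. For $p=1$, asking whether it can be dropped is the same as asking whether \eqref{conj} holds. The answer depends on $B$.

\begin{thm}\label{thm:conj} Identity \eqref{conj} holds if and only if $B$ is one-component.
\end{thm}

For instance, \eqref{conj} is true for $z_j=1-2^{-j}$ and false for $z_j=1-2^{-j^2}$.

Theorem \ref{thm:conj} comes from a result on general inner functions. As usual, we identify $(K^1_\th)^*$ with the set of those $g\in K^2_\th$ for which the functional $f\mapsto\int_\T f\ov g\,dm$, $f\in K^2_\th$, is bounded in the $L^1$ norm. By the Hahn--Banach theorem, this set is $P_\th L^\infty$; see also \cite{OL}. It contains $K_{*\th}$, and \cite[Theorem 1.3]{D22} reads as follows.

\begin{thb} Unless $\th$ is a finite Blaschke product, $(K^1_\th)^*\ne K_{*\th}$.
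\end{thb}

One half of the proof in \cite{D22} exploits the fact that $(K^1_\th)^*$ also contains $\wt{K_{*\th}}$. We determine when these two subspaces account for the whole dual.

\begin{thm}\label{thm:dual} For a nonconstant inner function $\th$, the following are equivalent.
\par{\rm (i)} $\th$ is one-component.
\par{\rm (ii)} $P_\th H^1\cap P_\th\wt{H^1}=K^1_\th$.
\par{\rm (iii)} There is a constant $C$ such that, for all $f\in K^2_\th$,
$$\|f\|_1\le C\big(\dist_{L^1}(f,\th H^1)+\dist_{L^1}(\wt f,\th H^1)\big).$$
\par{\rm (iv)} $(K^1_\th)^*=K_{*\th}+\wt{K_{*\th}}$.
\end{thm}

The closest earlier result is due to Bessonov \cite{Bes}. Assuming (i), he identified the dual of $K^1_\th\cap zH^1$ with the ${\rm BMO}$ space of a Clark measure. Other characterizations of one-component functions are given in \cite{A, NR} and, in terms of bounded symbols of truncated Toeplitz operators, in the recent papers \cite{L, Ma}. Apart from the elementary Lemma \ref{lem:one}, our proofs do not depend on that work.

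Section 2 contains auxiliary facts. Theorem \ref{thm:trace} and its corollary are proved in Section 3, and the other two theorems in Section 4.

\section{Preliminaries}

We write $U\lesssim V$ for $U\le CV$, with $C$ independent of the variables at hand, and $D(a,t)$ for the open disk with center $a$ and radius $t$. The Poisson kernel at $a$ is $\cP_a$, the Poisson integral of $\psi$ is $\cP\psi$, and $M$ is the uncentered Hardy--Littlewood maximal operator. The following standard facts can be found in \cite{G}.

First, $|h|^r\le\cP(|h|^r)$ in $\D$ if $r>0$ and $h\in H^r\cup H^1$. For $\psi\ge0$,
\begin{equation}\label{poisson}
\cP\psi(z)\lesssim\Delta(\ze,z)\,M\psi(\ze),\qquad\text{where}\quad\Delta(\ze,z):=\frac{|\ze-z|}{1-|z|}\quad(\ze\in\T,\ z\in\D).
\end{equation}
Second, $\sum_jy_j\delta_{z_j}$ is a Carleson measure, so that
\begin{equation}\label{carl}
\sum_jy_j|\cP\psi(z_j)|^q\lesssim\|\psi\|_q^q,\qquad1<q<\infty.
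\end{equation}
We also have $H^p|_\cZ=\ell^p_1$ for $1\le p<\infty$, as well as $y_j|B'(z_j)|\asymp1$ and
\begin{equation}\label{wep}
|B(z)|\gtrsim\inf_j\left|\frac{z-z_j}{1-\ov z_jz}\right|,\qquad z\in\D.
\end{equation}
Third, $P_\th$ maps $L^1$ boundedly into $H^q$ for each $q<1$, and $H^q\cap L^1=H^1$. The identity
\begin{equation}\label{commute}
P_\th\wt h=\wt{P_\th h}\quad\text{a.e. on }\T
\end{equation}
therefore extends from $h\in L^2$ to $h\in L^1$. The operator $P_\th$ fixes $K^1_\th$ and annihilates $\th H^1$ and $\ov z\ov{H^1}$.

\begin{lem}\label{lem:lagr} Let $\th=B$, $h\in H^1$ and $\cW=h|_\cZ$.
\par{\rm (a)} In $\D$, we have
$$P_Bh(z)=B(z)\sum_j\frac{w_j}{B'(z_j)(z-z_j)},\qquad P_B\wt h=\sum_j\ov{\left(\frac{w_j}{B'(z_j)}\right)}\,k_{z_j}.$$
In particular, $P_Bh(z_k)=w_k$ and $P_B\wt h(z_k)=\ov{\wt w_k}$.
\par{\rm (b)} The conditions $\cW\in K^1_B|_\cZ$, $P_Bh\in H^1$ and $P_B\wt h\in H^1$ are equivalent. When they hold, $\wt\cW\in\ell^1_1$ and $P_Bh$ is the only function in $K^1_B$ with trace $\cW$.
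\par{\rm (c)} If $h_*\in H^1$ and $h_*(z_k)=\ov{\wt w_k}$ for all $k$, then $P_Bh=P_B\wt{h_*}=\sum_jc_jk_{z_j}$, where $c_j=\wt w_j/\ov{B'(z_j)}$.
\end{lem}

\begin{proof} With a partial product $B_n$ in place of $B$, the formulas in (a) are Lagrange's formula and its conjugate. We may let $n\to\infty$, because $B_n\to B$ boundedly and in measure on $\T$, while $|B_n'(z_j)|\ge|B'(z_j)|$ for $j\le n$.

If one of $P_Bh$, $P_B\wt h$ is in $H^1$, then both are in $K^1_B$ by \eqref{commute}, and their traces are given by (a). If $f\in K^1_B$ has trace $\cW$, then $f=P_Bf=P_Bh$ by (a). This proves (b).

In (c), the function $\nu:=\wt h-h_*$ satisfies $P_+\nu(z_k)=P_B\nu(z_k)=0$ for all $k$. Hence $P_{B_n}\nu=0$ for all $n$, and so $P_B\nu=0$. It remains to use \eqref{commute} and to apply (a) to $h_*$.
\end{proof}

The next lemma is a dual form of Vinogradov's theorem that $K^\infty_{B^2}|_\cZ=\ell^\infty$; see \cite{V}. The proof uses the damping factors of Jones \cite{J}, made rational in the manner of Vinogradov.

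\begin{lem}\label{lem:vin} Let $\{z_j\}\subset\D\setminus\{0\}$ be an interpolating sequence. If $\nu\in L^1$ and $P_+\nu(z_j)=0$ for all $j$, then $\sum_jy_j|\cP\nu(z_j)|\lesssim\|\nu\|_1$.
\end{lem}

\begin{proof} Arrange that $|z_1|\le|z_2|\le\dots$, fix $n$, and put
$$\sigma_j:=(1-|z_j|^2)k_{z_j},\qquad q_j:=1-\tfrac12\sigma_j,\qquad J_k:=\prod_{k<j\le n}q_j.$$
We use the identity $2\operatorname{Re}\frac1{1-w}=1+\frac{1-|w|^2}{|1-w|^2}$ twice. On $\T$, it gives $\operatorname{Re}\sigma_j\ge\frac12|\sigma_j|^2$, whence $|q_j|\le1-\frac18|\sigma_j|^2$. Since $|\sigma_k|^2=(1-|z_k|^2)\cP_{z_k}$, telescoping yields
\begin{equation}\label{jones}
\sum_{k\le n}(1-|z_k|^2)\cP_{z_k}|J_k|\le8\sum_{k\le n}(1-|q_k|)|J_k|\le8\quad\text{on }\T.
\end{equation}
For $j>k$, the same identity gives
$$0<\operatorname{Re}\sigma_j(z_k)\le\frac{1-|z_j|^2}2+\frac{(1-|z_j|^2)(1-|z_k|^2)}{|1-\ov z_jz_k|^2}\le\frac32.$$
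The sum of these numbers over $j$ is bounded uniformly in $k$, by the Carleson condition. As $|q_j|\ge1-\frac12\operatorname{Re}\sigma_j$, we get $|J_k(z_k)|\gtrsim1$.

On $\T$, the function $(J_k-J_k(z_k))\cP_{z_k}$ coincides with the rational function
$$\big(J_k(\ze)-J_k(z_k)\big)\frac{(1-|z_k|^2)\ze}{(\ze-z_k)(1-\ov z_k\ze)}.$$
This vanishes at infinity, and its poles are simple and lie among the points $1/\ov z_j$. So it is a linear combination of the $k_{z_j}$, and is orthogonal to $\nu$. Therefore
$$J_k(z_k)\,\ov{\cP\nu(z_k)}=\int_\T\ov\nu J_k\cP_{z_k}\,dm.$$
Now sum the moduli with weights $y_k$, use \eqref{jones}, and let $n\to\infty$.
\end{proof}

The last two lemmas are known (for the first, see \cite{A, NR}). We include the short proofs.

\begin{lem}\label{lem:one} Suppose $\Omega=\Omega(\th,\eps)$ is connected, and let $d(\ze):=\min\{\frac12,\dist(\ze,\Omega)\}$ for $\ze\in\T$. Then $d>0$ a.e. If $d(\ze)>0$, then $\th$ is holomorphic in $D(\ze,d(\ze))$, satisfies $\eps\le|\th|\le1/\eps$ there, and $|\th'(\ze)|\gtrsim1/d(\ze)$.
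\end{lem}

\begin{proof} The continuation and its bounds come from reflection in $\T$. Fix $a\in\Omega$ and put $t_0:=(1-|a|)/4$. If $d(\ze)<t\le t_0$, then $\Omega$ contains a curve joining the circles $|z-\ze|=t$ and $|z-\ze|=2t$. By Hall's lemma \cite[Chapter VIII]{G}, its harmonic measure at $(1-t)\ze$ is at least an absolute constant $c>0$. Hence $|\th((1-t)\ze)|\le\eps^c$. Since $\th$ is inner, the set $\{d=0\}$ is null. If $d(\ze)>0$, we apply Julia's inequality
$$|\th'(\ze)|\ge\frac{1-|\th((1-t)\ze)|}{2t}$$
with $t=2d(\ze)$ when this is at most $t_0$, and with $t=1$ otherwise.
\end{proof}

\begin{lem}\label{lem:nehari} $K_{*\th}=P_\th\wt{H^\infty}$ and $\wt{K_{*\th}}=P_\th H^\infty$.
\end{lem}

\begin{proof} If $\phi\in H^\infty$, then $P_\th\wt\phi=P_+\wt\phi\in{\rm BMO}$. Conversely, each $g\in K_{*\th}$ equals $P_+\psi$ for some $\psi\in L^\infty$. Then $\wt\psi\in\wt g+\th H^2$, so $\psi\in\wt{H^\infty}$, and $g=P_\th\psi$. The second identity follows by \eqref{commute}.
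\end{proof}

\section{Proof of Theorem \ref{thm:trace}}

Everything reduces to the following statement on series of Cauchy kernels.

\begin{prop}\label{prop} Assume \eqref{range}, let $c\in\ell^1$, and put $f:=\sum_jc_jk_{z_j}$. If $f\in H^p_s$, then
\begin{equation}\label{size}
\sum_j|c_j|^py_j^{1-p(s+1)}<\infty
\end{equation}
and, when $p(s+1)=1$, also $\cM^p_\tau c\in L^p$ for almost every $\tau$. Conversely, $f\in H^p_s$ provided that \eqref{size} holds and, when $p(s+1)=1$, $\cM^p_\tau c\in L^p$ for some $\tau$.
\end{prop}

Indeed, for $c_j=\wt w_j/\ov{B'(z_j)}$, condition \eqref{size} says that $\wt\cW\in\ell^p_{1-sp}$. This space lies in $\ell^1_1$ under \eqref{range}. So, in both directions of Theorem \ref{thm:trace}, we have $\wt\cW\in\ell^1_1$. By Lemma \ref{lem:lagr}, $\cW\in(K^1_B\cap H^p_s)|_\cZ$ then means exactly that $\sum_jc_jk_{z_j}\in H^p_s$. Corollary \ref{cor:k1} follows on applying the proposition, with $p=1$ and $s=0$, to the series for $P_B\wt h$ in Lemma \ref{lem:lagr}.

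We prove the proposition in five steps.

\medskip{\it Step 1: necessity of \eqref{size}.} Let $f\in H^p_s\subset H^1$. Lemma \ref{lem:lagr}, applied to the sequence $\{\ov c_jB'(z_j)\}$, shows that $f\in K^1_B$ and
\begin{equation}\label{F}
F(z):=\sum_j\frac{\ov c_j}{z-z_j}=
\begin{cases}\wt f(z)/B(z),&|z|<1,\\ z^{-1}\ov{f(1/\ov z)},&|z|>1.\end{cases}
\end{equation}
Put $g:=R^sf$ and $r:=p/2$, and define
$$\Psi_0:=\big(M(|g|^r)\big)^{1/r},\qquad\Psi_1:=\big(M(\Psi_0^r)\big)^{1/r}.$$
Both functions are in $L^p$. Fix an integer $n>s$. For $a\in\D$, let $T_a$ be the Taylor polynomial of $f$ at $a$ of degree $n-1$ if $s>0$, and let $T_a:=0$ if $s=0$. We claim that
\begin{equation}\label{taylor}
|f(\ze)-T_a(\ze)|\lesssim(1-|a|)^s\Delta(\ze,a)^{n+1/r}\Psi_0(\ze)\quad\text{for a.e. }\ze\in\T.
\end{equation}
This is trivial for $s=0$, so let $s>0$. By \eqref{poisson} and Cauchy's estimates,
$$|g^{(n)}(z)|\lesssim(1-|z|)^{-n}\Delta(\ze,z)^{1/r}\Psi_0(\ze).$$
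Since $f(z)=s\int_0^1g(uz)(1-u)^{s-1}du$ and $\Delta(\ze,uz)\le\Delta(\ze,z)$, it follows that
$$|f^{(n)}(z)|\lesssim(1-|z|)^{s-n}\Delta(\ze,z)^{1/r}\Psi_0(\ze).$$
At the point $z=a+u(\ze-a)$, $0\le u<1$, we have $1-|z|\ge(1-u)(1-|a|)$ and $\Delta(\ze,z)\le\Delta(\ze,a)$. The integral form of Taylor's remainder along this segment gives \eqref{taylor}.

Let $T_a^*(z):=z^{n-1}\ov{T_a(1/\ov z)}$, a polynomial, and put
$$H_a:=f-T_a,\qquad H_a^*:=z^n\wt f-T_a^*B.$$
These are $H^1$ functions with the same modulus on $\T$. Write $t=1-|a|$ and fix an integer $N\ge n+1/r$. Since $|tk_a(\ze)|=1/\Delta(\ze,a)$, \eqref{taylor} shows that $(tk_a)^NH_a$ and $(tk_a)^NH_a^*$ are $O(t^s\Psi_0)$ on $\T$. Hence
\begin{equation}\label{H}
|H_a(z)|+|H_a^*(z)|\lesssim t^s\left(\frac{|1-\ov az|}t\right)^N\big(\cP(\Psi_0^r)(z)\big)^{1/r},\qquad z\in\D.
\end{equation}
For $z=a=z_j$, we have $H_a^*(z)=z_j^n\ov c_jB'(z_j)$. So
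$$|z_j|^{np}|c_j|^py_j^{1-p(s+1)}\lesssim y_j\big(\cP(\Psi_0^r)(z_j)\big)^2,$$
and \eqref{size} follows from \eqref{carl} with $q=2$.

\medskip{\it Step 2: smooth sums.} Keep the above notation and assume $p(s+1)=1$, so that $p\le1$ and $c\in\ell^p$. The function
$$\Psi(\ze):=\Psi_1(\ze)+\sum_j|c_j|\,y_j\,|\ze-z_j|^{-1-1/p}$$
is lower semicontinuous. It lies in $L^p$, because $\int_\T|\ze-z_j|^{-1-p}dm\lesssim y_j^{-p}$. For $\xi\in\T$ and $0<t\le\frac14$, put $\Psi(\xi,t):=\inf\{\Psi(\ze):\ze\in\T,\ |\ze-\xi|\le t\}$. For any fixed $C$, we clearly have
\begin{equation}\label{error}
\sum_{|z_j-\xi|\le Ct}|c_j|\,\frac{y_j}t\lesssim t^{1/p}\Psi(\xi,t).
\end{equation}
Fix an integer $K\ge1/r$. Let $\chi$ be a smooth real function on $\T$, supported within arc distance $t$ of $\xi$, whose angular derivatives satisfy $|\chi^{(l)}|\lesssim t^{-l}$ for $0\le l\le K+1$. We claim that
\begin{equation}\label{smooth}
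\Big|\sum_{y_j\le t}c_j\chi(z_j/|z_j|)\Big|\lesssim t^{1/p}\Psi(\xi,t).
\end{equation}
The argument is a smooth version of estimating sums of residues by contour integrals, which Bessonov \cite{Bes} did for Clark measures.

Take $\omega\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define $\ph\in C_c^\infty(\C\setminus\{0\})$ by
$$\ph\big(e^{i(x+iy)}\big):=\omega(y/t)\sum_{l=0}^K\chi^{(l)}(e^{ix})\frac{(iy)^l}{l!}.$$
Then $\ph$ is supported in $D(\xi,Ct)$, and $|\ov\partial\ph|\lesssim t^{-1}(|y|/t)^K$. Also, $\ph(z_j)=0$ if $y_j>t$, while $|\ph(z_j)-\chi(z_j/|z_j|)|\lesssim y_j/t$ otherwise. By \eqref{error}, it suffices to estimate $\sum_j\ov c_j\ph(z_j)$. The series in \eqref{F} converges in $L^1_{\rm loc}(\C)$. Thus, with $a=(1-t)\xi$ and $dA$ the area measure,
$$\sum_j\ov c_j\ph(z_j)=-\frac1\pi\int_\C\big(F-z^{-n}T_a^*\big)\,\ov\partial\ph\,dA.$$
The function in parentheses equals $H_a^*/(z^nB)$ in $\D$, and $z^{-1}\ov{H_a(1/\ov z)}$ for $|z|>1$. Let $|\ze-\xi|\le t$. For $z\in\D\cap\operatorname{supp}\ph$, \eqref{H} and \eqref{poisson} give
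$$|H_a(z)|+|H_a^*(z)|\lesssim t^s\left(\frac t{1-|z|}\right)^{1/r}\Psi_1(\ze).$$
Since $K\ge1/r$, we obtain
$$\Big|\sum_j\ov c_j\ph(z_j)\Big|\lesssim t^{s-1}\Psi_1(\ze)\Big(t^2+\int_{\D\cap D(\xi,Ct)}\frac{dA}{|B|}\Big).$$
By \eqref{wep}, $1/|B(z)|\lesssim1+\sum_jy_j|z-z_j|^{-1}\mathbf 1_{D(z_j,y_j/2)}(z)$. Only the zeros with $|z_j-\xi|\lesssim t$ matter here, and for these $\sum y_j^2\lesssim t^2$ by the Carleson condition. So the last integral is $O(t^2)$, and \eqref{smooth} follows.

\medskip{\it Step 3: necessity of the maximal condition.} Let $I$ be an arc of length $|I|=2\pi m(I)\le\frac14$, and put $t_l:=2^{-l}|I|$. Take a smooth Whitney partition of unity $\{\chi_{\xi,l}\}$ on the interior of $I$. Here $\xi$ runs over the two endpoints, $l\ge0$, and $\chi_{\xi,l}\ge0$ is admissible in \eqref{smooth} for the pair $(\xi,t_l)$. The difference
$$\mathbf 1_{Q(I)}(z_j)-\sum_{\xi,l}\chi_{\xi,l}(z_j/|z_j|)\mathbf 1_{\{y_j\le t_l\}}$$
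is at most $1$ in modulus. It vanishes unless $y_j\le t_0$ and $|z_j-\xi|\lesssim y_j$ for an endpoint $\xi$. We group such zeros according to the $l$ with $t_l/2<y_j\le t_l$, and apply \eqref{error} to each group. Together with \eqref{smooth}, this gives
$$\Big|\sum_{z_j\in Q(I)}c_j\Big|\lesssim\sum_{\xi,l}t_l^{1/p}\Psi(\xi,t_l).$$
Let $\Psi_{\tau,l}(\ze)$ be the supremum of $\Psi(\xi,2^{-l}|I|)$ over the arcs $I\in\cD_\tau$ with $\ze\in I$ and $|I|\le\frac14$, and over their endpoints $\xi$. Since $p\le1$, we have shown that
\begin{equation}\label{Mtau}
(\cM^p_\tau c)^p\lesssim\|c\|_{\ell^1}^p+\sum_{l\ge0}2^{-l}\Psi_{\tau,l}^p.
\end{equation}

We now average over $\tau$, an idea that goes back to Davis \cite{Dav}; see also \cite{GJ}. We claim that
\begin{equation}\label{davis}
\int_\T m\{\Psi_{\tau,l}>\la\}\,dm(\tau)\lesssim(l+1)\,m\{\Psi>\la\},\qquad\la>0.
\end{equation}
We may assume that the open set $\{\Psi>\la\}$ is not all of $\T$. If $\Psi(\xi,2^{-l}|I|)>\la$, then $\xi$ lies in a component $J$ of that set, and $m(I)\le2^lm(J)$. Fix $J$ and consider the arcs $I\in\cD_\tau$ with an endpoint in $J$. Those with $m(I)\le m(J)$ cover a set of measure at most $3m(J)$. There are at most $l$ generations with $m(J)<m(I)=2^{-i}\le2^lm(J)$. Each has an endpoint in $J$ for a set of $\tau$'s of measure $2^im(J)$, and then contributes two arcs of measure $2^{-i}$. Summing over $J$ proves \eqref{davis}.

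By \eqref{Mtau} and \eqref{davis}, $\int_\T\|\cM^p_\tau c\|_p^p\,dm(\tau)\lesssim\|c\|_{\ell^1}^p+\|\Psi\|_p^p<\infty$.

\medskip{\it Step 4: sufficiency for $p(s+1)>1$.} If $s=0$, then $p>1$, and there is $h\in H^p$ with $h(z_j)=\ov c_jB'(z_j)$. Then $f=P_B\wt h\in H^p$ by the M.~Riesz theorem.

If $s>0$, we have $R^sf=\sum_jc_jk_{z_j}^{1+s}$, and it suffices to show that
$$G:=\sum_j|c_j|\,|k_{z_j}|^{1+s}\in L^p.$$
For $p\le1$, this follows from $\|k_{z_j}^{1+s}\|_p^p\lesssim y_j^{1-p(s+1)}$. For $p>1$ and $0\le\psi\in L^{p'}$, splitting $\T$ into dyadic annuli about $z_j$ gives $\int_\T\psi|k_{z_j}|^{1+s}dm\lesssim y_j^{-s}\cP(M\psi)(z_j)$. H\"older's inequality, \eqref{size} and \eqref{carl} now yield $\int_\T G\psi\,dm\lesssim\|\psi\|_{p'}$.

\medskip{\it Step 5: sufficiency for $p(s+1)=1$.} Suppose $c\in\ell^p$ and $\cM^p_\tau c\in L^p$. All arcs denoted by $I$ or $J$ in this step are in $\cD_\tau$. Put $a_I:=\sum_{z_j\in Q(I)}c_j$, and let $I_j$ be the smallest arc with $z_j\in Q(I_j)$. Then $m(I_j)\asymp y_j$, and $z_j\in Q(I)$ if and only if $I_j\subset I$.

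Let first $p=1$. Put $\phi_j:=\mathbf 1_{I_j}/m(I_j)$ and $\phi:=\sum_jc_j\phi_j$. The dyadic maximal function $\sup_{I\ni\ze}m(I)^{-1}|\int_I\phi\,dm|$ is at most $\cM^1_\tau c+\sum_j|c_j|\phi_j$, which is integrable. So $\phi$ is in the dyadic Hardy space. That space is contained in the real Hardy space (see, e.g., \cite{Dav}), whence $P_+\phi\in H^1$. Moreover, $\|P_+\phi_j-k_{z_j}\|_1\lesssim1$: use the Cauchy--Schwarz inequality on the tripled arc $3I_j$, and the bound $O(y_j|\ze-z_j|^{-2})$ elsewhere. Hence $f\in H^1$.

Now let $p<1$, so that $s>0$. Write $\kappa_a:=k_a^{1/p}$, let $z_I$ be $1-m(I)$ times the midpoint of $I$, and let $\widehat I$ be the parent of $I$. Telescoping gives, in $\D$,
$$R^sf=a_\T+\sum_jc_j\big(\kappa_{z_j}-\kappa_{z_{I_j}}\big)+\sum_{I\ne\T}a_I\big(\kappa_{z_I}-\kappa_{z_{\widehat I}}\big).$$
On $\T$, we have $|\kappa_{z_j}-\kappa_{z_{I_j}}|\lesssim y_j|\ze-z_j|^{-1-1/p}$, so the first series converges in $H^p$. The terms of the second series obey a similar bound. Thus, setting
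$$\alpha_I:=\frac{|a_I|}{m(I)^{1/p}},\qquad U_I(\ze):=\alpha_I\left(\frac{m(I)}{|\ze-z_I|}\right)^{1+1/p},$$
we only need to show that $\sum_IU_I\in L^p$.

Let $I'$ and $I''$ be the halves of $I$, and put $e_I:=\sum_{j:\,I_j=I}|c_j|$. Then
\begin{equation}\label{split}
|a_I|\le|a_{I'}|+|a_{I''}|+e_I.
\end{equation}
The function
$$\mathcal N(\ze):=\sup_{I\ni\ze}m(I)^{-1/p}\big(|a_{I'}|+|a_{I''}|+e_I\big)$$
is in $L^p$. Indeed, passing to parents at most doubles the measure of a level set of $\cM^p_\tau c$, while $\sum_Ie_I^p\le\sum_j|c_j|^p$. For $i\in\Z$ and a maximal arc $J$ in $\{\mathcal N>2^i\}$, let $\mathcal T=\mathcal T_{i,J}$ consist of the arcs $I\subset J$ not contained in $\{\mathcal N>2^{i+1}\}$. Every $I$ with $a_I\ne0$ belongs to one of these families. If $I\in\mathcal T$, then so does every arc between $I$ and $J$, and
$$\alpha_{I'}+\alpha_{I''}+e_Im(I)^{-1/p}\lesssim2^i.$$

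Let $\mathcal T'$ be the part of $\mathcal T$ lying in the first $L$ generations, and put $S:=\sum_{I\in\mathcal T'}\alpha_Im(I)$. By \eqref{split},
$$\alpha_Im(I)\le2^{-s}\big(\alpha_{I'}m(I')+\alpha_{I''}m(I'')\big)+e_Im(I)^{-s}.$$
We sum this over $\mathcal T'$. The halves that do not belong to $\mathcal T'$ are disjoint subarcs of $J$, and $e_I=0$ unless $I$ is some $I_j$. Therefore, by the Carleson condition,
$$S\le2^{-s}S+C2^im(J)+C2^i\sum_{I_j\subset J}m(I_j)\le2^{-s}S+C'2^im(J).$$
Since $s>0$ and $L$ is arbitrary, $\sum_{I\in\mathcal T}\alpha_Im(I)\lesssim2^im(J)$.

Consequently, $U:=\sum_{I\in\mathcal T}U_I$ satisfies $\|U\|_1\lesssim2^im(J)$. Off $3J$, it also satisfies $U\lesssim2^i(m(J)/|\ze-z_J|)^{1+1/p}$. Using H\"older's inequality on $3J$, we get $\|U\|_p^p\lesssim2^{ip}m(J)$. Finally,
$$\Big\|\sum_IU_I\Big\|_p^p\lesssim\sum_{i\in\Z}2^{ip}m\{\mathcal N>2^i\}\lesssim\|\mathcal N\|_p^p<\infty.$$
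This proves the proposition, and with it Theorem \ref{thm:trace} and Corollary \ref{cor:k1}.\qed

\medskip{\it Remarks.} (1) Let $B$ be infinite, $p<1$ and $s=1/p-1$. Choose a subsequence of zeros along which $L_j:=\log(1/y_j)$ grows at least geometrically. Put $c_j:=L_j^{-\gamma}$ on it, where $1<\gamma<1/p$, and $c_j:=0$ elsewhere. Then $\sum_jc_jk_{z_j}\in K^1_B$ and $c\in\ell^p$. However, $\|\cM^p_\tau c\|_p^p\gtrsim\sup_jc_j^pL_j=\infty$ for every $\tau$. So the maximal condition in Theorem \ref{thm:trace}(b) is not redundant.

(2) Problem 2 of \cite{D18b} asks for the largest ideal subspace of $K^1_B|_\cZ$, i.e., the largest one stable under multiplication by $\ell^\infty$. By Corollary \ref{cor:k1}, it consists of those $\cW\in\ell^1_1$ for which $\cM^1_\tau\{y_j|w_j|\}\in L^1$ for some $\tau$. For necessity, apply the corollary to $\{y_j|w_j|B'(z_j)\}$. Sufficiency is immediate.

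\section{Proofs of Theorems \ref{thm:conj} and \ref{thm:dual}}

{\it Proof of Theorem \ref{thm:dual}.} (i)$\implies$(ii). The inclusion $\supset$ in (ii) is trivial. Let $f=P_\th h=P_\th\wt{h_*}$ with $h,h_*\in H^1$. By \eqref{commute}, it suffices to prove that $f\in L^1$. We shall choose a dense enough set of points near $\T$, show that $f$ is summable over it, and then return to $\T$.

\smallskip{\it The sampling set.} Let $d$ be as in Lemma \ref{lem:one}, and let $\eta>0$ be small. Until $\eta$ is fixed, no constant depends on it. Choose a finite subset $\mathcal A$ of the circle $|a|=1-\eta$ such that every point of $\T$ is within $2\eta$ of $\mathcal A$.

Take $\ze\in\T$ with $d=d(\ze)>0$. By Lemma \ref{lem:one} and Cauchy's estimates, there is a constant $c_1>0$ such that
$$|\th'(z)-\th'(\ze)|\le\tfrac12|\th'(\ze)|\quad\text{and}\quad|\th'(z)|\asymp1/d\qquad\text{for }z\in D(\ze,c_1d).$$
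By Rouch\'e's theorem, for small $\eta$ there is a point $\la=\la(\ze)$ with $\th(\la)\in\mathcal A$ and $|\la-\ze|\lesssim\eta d$. It lies in $\D$, and
$$\eta\le|\th(\la/|\la|)-\th(\la)|\lesssim(1-|\la|)/d.$$
Therefore
\begin{equation}\label{lambda}
|\la-\ze|\le C_1(1-|\la|),\qquad(1-|\la|)|\th'(\la)|\gtrsim\eta.
\end{equation}
For $a\in\mathcal A$, let $\Lambda_a$ be the set of those points $\la(\ze)$ at which $\th=a$, and let $\Lambda:=\bigcup_a\Lambda_a$. The inner function $\th_a:=(\th-a)/(1-\ov a\th)$ vanishes on $\Lambda_a$, and $(1-|\la|)|\th_a'(\la)|\gtrsim1$ there by \eqref{lambda}. The Blaschke product with zeros $\Lambda_a$ divides $\th_a$, so it satisfies the same inequality. Thus $\Lambda_a$ is an interpolating sequence. Also, $|\la|\ge\frac12$ on $\Lambda$ if $\eta$ is small.

\smallskip{\it Summability over $\Lambda$.} Put $\nu:=h-\wt{h_*}$ and $u:=P_+(\ov\th\nu)=P_+(\ov\th h)$. Then $f=h-\th u$. Since $P_\th\nu=0$, we have $P_+\nu=\th u$ and, by \eqref{commute}, $P_\th\wt\nu=0$. Fix $a\in\mathcal A$ and consider
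$$\psi:=(1-a\ov\th)\wt\nu=\ov z\,\ov\nu\,(\th-a)\in L^1.$$
For $\la\in\Lambda_a$, we have $P_+\psi(\la)=P_\th\wt\nu(\la)=0$. Using $\cP_\la=k_\la+\la\ov z\ov{k_\la}$, we find that
$$\ov{\cP\psi(\la)}=\ov{P_+\psi(\la)}+\la\,P_+\big((\ov\th-\ov a)\nu\big)(\la)=\la(1-|a|^2)u(\la).$$
Lemma \ref{lem:vin} now gives $\sum_{\la\in\Lambda_a}(1-|\la|)|u(\la)|<\infty$. The same holds for $h$ in place of $u$, because $h\in H^1$. Hence $\sum_{\la\in\Lambda}(1-|\la|)|f(\la)|<\infty$. It follows that
$$G(\ze):=\sum_{\la\in\Lambda}|f(\la)|\,\mathbf 1_{\{|\ze-\la|\le C_1(1-|\la|)\}}$$
is in $L^1$. By \eqref{lambda}, $|f(\la(\ze))|\le G(\ze)$.

\smallskip{\it Return to the circle.} Again let $d=d(\ze)>0$. The formula
$$f(z)=\int_\T h(\xi)\,\frac{1-\th(z)\ov{\th(\xi)}}{1-z\ov\xi}\,dm(\xi)$$
continues $f$ holomorphically to $D(\ze,d)$. At the points of this disk with $|z|>1$, it gives $f(z)=z^{-1}\th(z)\ov{(P_\th\wt h)(1/\ov z)}$.

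Let $\Phi:=|f|^{1/2}$ on $\T$. The functions $f$ and $P_\th\wt h$ are in $H^{3/4}$ and have the same modulus on $\T$. So $\Phi\in L^{3/2}$, and \eqref{poisson} shows that $|f(z)|^{1/2}\lesssim M\Phi(z/|z|)$ in $D(\ze,d)\setminus\T$. By subharmonicity,
$$\sup_{D(\ze,d/4)}|f|^{1/2}\lesssim\frac1{d^2}\int_{D(\ze,d/2)}|f|^{1/2}\,dA\lesssim M(M\Phi)(\ze).$$
Cauchy's estimates give $|f(\ze)-f(\la(\ze))|\lesssim\eta\sup_{D(\ze,d/4)}|f|$. Altogether,
$$\Phi\le G^{1/2}+S\Phi\quad\text{a.e.},\qquad\text{where}\quad S\Phi:=C\eta^{1/2}M(M\Phi)$$
and $C$ does not depend on $\eta$.

Now fix $\eta$ so small that the monotone sublinear operator $S$ has norm at most $\frac12$ on both $L^{3/2}$ and $L^2$. Iteration gives $\Phi\le\sum_{i<n}S^i(G^{1/2})+S^n\Phi$. The last term tends to $0$ in $L^{3/2}$, and $\sum_iS^i(G^{1/2})$ converges in $L^2$. Thus $\Phi\in L^2$, that is, $f\in L^1$.

\medskip(ii)$\implies$(iii). The pairs $(h_1,h_2)\in H^1\times\wt{H^1}$ with $P_\th h_1=P_\th h_2$ form a Banach space. By (ii), the operator $(h_1,h_2)\mapsto P_\th h_1$ maps it into $H^1$, and it is bounded by the closed graph theorem. Given $f\in K^2_\th$, we may take any $h_1\in f+\th H^1$ and any $h_2$ with $\wt{h_2}\in\wt f+\th H^1$. This yields (iii).

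\medskip(iii)$\implies$(iv). The inclusion $\supset$ follows from Lemma \ref{lem:nehari}. Let $g\in(K^1_\th)^*$. Since $\dist(\wt f,\th H^1)=\dist(f,\ov z\ov{H^1})$, (iii) says that the functional induced by $g$ is bounded on the diagonal copy of $K^2_\th$ in
$$(L^1/\th H^1)\oplus(L^1/\ov z\ov{H^1}).$$
By the Hahn--Banach theorem, it is induced by $\psi_1+\psi_2$, where $\psi_1,\psi_2\in L^\infty$, $\psi_1\perp\th H^1$ and $\psi_2\perp\ov z\ov{H^1}$. This means that $\psi_1\in\wt{H^\infty}$, $\psi_2\in H^\infty$ and $g=P_\th\psi_1+P_\th\psi_2$. Now apply Lemma \ref{lem:nehari}.

\medskip(iv)$\implies$(i). By Lemma \ref{lem:nehari}, every $\psi\in L^\infty$ can be written as
$$\psi=\phi_1+\wt{\phi_2}+\nu,\qquad\phi_1,\phi_2\in H^\infty,\quad\nu\in L^\infty,\quad P_\th\nu=0.$$
By the open mapping theorem, there is a constant $C_0$ such that all three terms can be chosen of norm at most $C_0$ whenever $\|\psi\|_\infty\le\pi$. Given $\xi\in\T$, we apply this to $\psi=b-\ov b$, where $b(z):=-\log(1-\ov\xi z)$. Being orthogonal to $K^2_\th$, the function $\nu$ has the form $\th u+\ov v$ with $u\in H^2$ and $v\in zH^2$. Applying $P_+$, we get
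$$b=\phi_1+g+\th u,\qquad g:=P_+\wt{\phi_2}.$$

We need two estimates in $\D$. First, $\cP\nu=\th u+\ov v$ and $\cP(\ov\th\nu)=u+\ov{\th v}$. Eliminating $\ov v$ gives
\begin{equation}\label{ubound}
(1-|\th|^2)|u|=|\cP(\ov\th\nu)-\ov\th\,\cP\nu|\le2C_0.
\end{equation}
Second,
$$g'(z)=\int_\T\ov\ze^2\,\ov{\phi_2(\ze)}\,\frac{\th(\ze)-\th(z)}{(1-z\ov\ze)^2}\,dm(\ze),$$
because the term with $\th(z)$ integrates to zero. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gbound}
(1-|z|^2)|g'(z)|\le C_0\big(1-|\th(z)|^2\big)^{1/2}.
\end{equation}

Fix $\delta>0$ with $C_0\sqrt\delta\le\frac12$ and $\delta<1-|\th(0)|^2$. Let $E:=\{z\in\D:1-|\th(z)|^2\ge\delta\}$; note that $0\in E$. By \eqref{ubound}, $|b-g|\le3C_0/\delta$ on $E$. Suppose that $r_1\xi$ and $r_2\xi$, with $0\le r_1<r_2<1$, are in $E$, while the open segment between them misses $E$. Then \eqref{gbound} gives
$$\ell:=\log\frac{1-r_1}{1-r_2}=b(r_2\xi)-b(r_1\xi)\le\frac{6C_0}\delta+\frac\ell2.$$
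So $\ell\le12C_0/\delta$, regardless of $\xi$. Hence, for each $z\in E$, all points of the segment $[0,z]$ lie within a fixed hyperbolic distance of $E$. By the Schwarz--Pick lemma, there is an $\eps<1$ such that all these segments lie in $\Omega(\th,\eps)$. In particular, $E$ is contained in a single component of $\Omega(\th,\eps)$.

Suppose $V$ were another component. Then $|\th|^2>1-\delta$ on $V$. The function equal to $\log(\eps/|\th|)$ on $V$, and to $0$ elsewhere in $\D$, would be bounded and subharmonic, with radial limits $0$ a.e. It would therefore be nonpositive, which is absurd. So $\Omega(\th,\eps)$ is connected.\qed

\bigskip{\it Proof of Theorem \ref{thm:conj}.} Let $h\in H^1$ and $\cW=h|_\cZ$; every sequence in $\ell^1_1$ arises in this way. If $\wt\cW\in\ell^1_1$, then $P_Bh\in P_B\wt{H^1}$ by Lemma \ref{lem:lagr}(c). Conversely, if $P_Bh=P_B\wt{h_*}$ with $h_*\in H^1$, then $P_B\wt h=P_Bh_*$. Comparing traces, we get $\wt\cW\in\ell^1_1$.

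Thus $P_BH^1\cap P_B\wt{H^1}$ consists precisely of the functions $P_Bh$ with $\wt\cW\in\ell^1_1$. By Lemma \ref{lem:lagr}(b), $P_Bh\in K^1_B$ if and only if $\cW\in K^1_B|_\cZ$. So \eqref{conj} is condition (ii) of Theorem \ref{thm:dual} for $\th=B$.\qed

\medskip{\it Remark.} Here is an explicit counterexample to \eqref{conj}. Let $z_j=1-2^{-j^2}$ and $w_j=j^{-3}B'(z_j)$. Then $\cW\in\ell^1_1$, and
$$\sum_ky_k|\wt w_k|\le\sum_jj^{-3}\sum_k\frac{y_k}{\max(y_j,y_k)}\le\sum_jj^{-3}(j+1)<\infty.$$
On the other hand, $\int_0^1k_{z_j}(x)\,dx\ge j^2\log2$. So $\sum_jj^{-3}k_{z_j}$ is not integrable over $[0,1)$, and by the Fej\'er--Riesz inequality it is not in $H^1$. Lemma \ref{lem:lagr} shows that $\cW\notin K^1_B|_\cZ$.

\begin{thebibliography}{99}

\bibitem{A} A. B. Aleksandrov, {\it Embedding theorems for coinvariant subspaces of the shift operator. II}, Zap. Nauchn. Sem. POMI {\bf 262} (1999), 5--48.

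\bibitem{Bes} R. V. Bessonov, {\it Duality theorems for coinvariant subspaces of $H^1$}, Adv. Math. {\bf 271} (2015), 62--90.

\bibitem{C} W. S. Cohn, {\it Carleson measures for functions orthogonal to invariant subspaces}, Pacific J. Math. {\bf 103} (1982), 347--364.

\bibitem{Dav} B. Davis, {\it Hardy spaces and rearrangements}, Trans. Amer. Math. Soc. {\bf 261} (1980), 211--233.

\bibitem{D94} K. M. Dyakonov, {\it Smooth functions in the range of a Hankel operator}, Indiana Univ. Math. J. {\bf 43} (1994), 805--838.

\bibitem{D18a} K. M. Dyakonov, {\it A free interpolation problem for a subspace of $H^\infty$}, Bull. Lond. Math. Soc. {\bf 50} (2018), 477--486.

\bibitem{D18b} K. M. Dyakonov, {\it Interpolating by functions from model subspaces in $H^1$}, Integral Equations Operator Theory {\bf 90} (2018); arXiv:1802.06433.

\bibitem{D22} K. M. Dyakonov, {\it Interpolation and duality in spaces of pseudocontinuable functions}, arXiv:2205.12500 (2022).

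\bibitem{G} J. B. Garnett, {\it Bounded analytic functions}, revised first edition, Springer, New York, 2007.

\bibitem{GJ} J. B. Garnett and P. W. Jones, {\it BMO from dyadic BMO}, Pacific J. Math. {\bf 99} (1982), 351--371.

\bibitem{J} P. W. Jones, {\it $L^\infty$ estimates for the $\ov\partial$ problem in a half-plane}, Acta Math. {\bf 150} (1983), 137--152.

\bibitem{L} S. Looi, {\it Bounded symbols and one-component geometry}, arXiv:2610.31382 (2026).

\bibitem{Ma} P. Ma, {\it Bounded symbols and one-component inner functions}, arXiv:2610.28417 (2026).

\bibitem{NR} A. Nicolau and A. Reijonen, {\it A characterization of one-component inner functions}, arXiv:2001.05188 (2020).

\bibitem{OL} R. O'Loughlin, {\it Symbols of compact truncated Toeplitz operators}, arXiv:2107.09115 (2021).

\bibitem{SS} H. S. Shapiro and A. L. Shields, {\it On some interpolation problems for analytic functions}, Amer. J. Math. {\bf 83} (1961), 513--532.

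\bibitem{V} S. A. Vinogradov, {\it Some remarks on free interpolation by bounded and slowly growing analytic functions}, Zap. Nauchn. Sem. LOMI {\bf 126} (1983), 35--46.

\end{thebibliography}

\end{document}
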